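\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\St}{\mathbb S}
\newcommand{\Po}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Exact asymptotics for the approximation numbers of\\ weighted lens map composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the approximation numbers of weighted lens map composition operators on the Hardy space $H^2$, for a class of weights defined by a convexity condition. For the operator considered by Lechner, Li, Queff\'elec and Rodr\'iguez-Piazza, this replaces bounds of the form $e^{-cn/\log n}$, with two unspecified constants $c$, by an explicit asymptotic equivalent. For the unweighted lens map of parameter $\la$ we obtain $a_n\sim\la^{-1/2}\exp\big(-\frac{\pi(1-\la)}{2\sqrt\la}\sqrt n\big)$. The results also apply to the restriction operators between strips that arise from Borchers triples.
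\end{abstract}

\section{Introduction}

An analytic self-map $\varphi$ of the unit disc $\D$ and an analytic weight $w$ give rise to the operator $M_wC_\varphi:f\mapsto w\cdot(f\circ\varphi)$ on the Hardy space $H^2$. The $n$-th roots of its approximation numbers $a_n$ converge, and the limit is expressed by the Green capacity of $\varphi(\D)$ \cite{LQR2,LLQR}. For restriction to relatively compact subdomains, finer asymptotic formulas go back to Parfenov \cite{Par}. When $\varphi(\D)$ touches the unit circle, however, the limit is $1$, and the decay depends on the behavior of $\varphi$ and $w$ at the points of contact.

The basic examples of this situation are the lens maps
\[
\varphi_\la=g^{-1}(g^\la),\qquad g(z)=\frac{1+z}{1-z},\qquad 0<\la<1 .
\]
It is known that $-\log a_n(C_{\varphi_\la})$ is of order $\sqrt n$ \cite{Lens,LQR1}. For a closely related symbol with one corner, Queff\'elec and Seip \cite[Thm.~1.2]{QS} gave upper and lower bounds with explicit exponents, which differ by a factor $2$. Motivated by quantum field theory, Lechner, Li, Queff\'elec and Rodr\'iguez-Piazza studied $T=M_wC_{\varphi_\la}$ with
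\begin{equation}\label{weight}
w(z)=\exp\big(-g(z)^{\la^2}-g(-z)^{\la^2}\big).
\end{equation}
They proved \cite[Thm.~4.1]{LLQR} that $c\,e^{-Cn/\log n}\le a_n(T)\le Ce^{-cn/\log n}$ for some constants $0<c<C$.

Each of these three results determines $\log a_n$ up to a bounded factor. Here we determine $a_n$ itself up to a factor tending to $1$. For the weight \eqref{weight}, we show that
\[
a_n(T)\sim\frac{e^{-X_n}}{\sqrt\la\,(DX_n)^{\frac{1-\la}{4\la^2}}},
\qquad\text{where}\quad X_n\big(\log(DX_n)-1\big)=\frac{\pi^2\la(1-\la)}4\,n
\]
and $D$ is an explicit constant (Theorem~\ref{main}). In particular, the true coefficient of $n/\log n$ is $\pi^2\la(1-\la)/4$. This is one case of a general formula (Theorem~\ref{convex}), which also gives
\[
a_n(C_{\varphi_\la})\sim\frac1{\sqrt\la}\exp\Big(-\frac{\pi(1-\la)}{2\sqrt\la}\sqrt n\Big).
\]

\medskip

Several of our tools come from earlier work. Bounding widths by means of finite Blaschke products is due to Fisher and Micchelli \cite{FM}, and Blaschke products and their model spaces underlie \cite{Lens,LQR1,QS,LLQR}. Green potentials with an external field on a strip were used in \cite{TOS,HT} for a related problem in the uniform norm, the optimality of sinc-type formulas \cite{Sug}. Our construction of the equilibrium density is a half-line version of the superposition formulas of \cite{LL}, combined with a Wiener--Hopf factorization. Discretizing a measure at barycenters, and moving the zeros off the support by a large multiple of their spacing, are devices from weighted polynomial approximation \cite{Tot}. Lemma~\ref{domination} is an instance of Volberg's theorem on equivalent norms in model spaces \cite{Vol}, proved here with the uniformity we need.

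The reason no constant is lost is the following. We construct a Blaschke product whose weighted modulus is almost constant on the relevant part of the boundary, except on a set of bounded length. This set contributes only an operator of bounded Hilbert--Schmidt norm. It therefore costs a bounded number of dimensions, which does not affect the asymptotics.

\medskip

Section~\ref{Sgeneral} transfers the problem to a strip and proves matching upper and lower bounds in terms of an equilibrium density. Section~\ref{Sequil} constructs that density for convex external fields. Section~\ref{Slens} derives the explicit formulas for lens maps.

\section{Weighted restriction operators on a strip}\label{Sgeneral}

\subsection{Preliminaries}

For an operator $T$ between Hilbert spaces, we use the standard formulas
\begin{equation}\label{minmax}
a_n(T)=\inf_{{\rm codim}\,E<n}\|T_{|E}\|=\sup_{\dim E=n}\ \inf_{f\in E,\,\|f\|=1}\|Tf\| .
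\end{equation}
We write $A\lesssim B$ if $A\le CB$ with a uniform constant, $A\approx B$ if $A\lesssim B\lesssim A$, and $A\sim B$ if $A/B\to1$. The parameter $\la$ is fixed throughout.

Let $\St_y=\{\zeta:|\im\zeta|<y\}$, and put
\[
\St=\St_{\pi/2},\qquad b=\pi\la/2,\qquad \La=\partial\St_b,\qquad \La_\Omega=\{x\pm ib:x\in\Omega\}\quad(\Omega\subset\R).
\]
The $L^2$-norm for arc length on a set $Y$ is denoted $\|\cdot\|_Y$. The Hardy space $H^2(\St_y)$ consists of the analytic functions with bounded $L^2$-norms on horizontal lines, and is normed by $\|\cdot\|_{\partial\St_y}$.

\begin{lemma}\label{poisson}
Let $0<y<y'$. There is a contraction $\Po:L^2(\partial\St_{y'})\to L^2(\partial\St_y)$ which maps the boundary values of each $F\in H^2(\St_{y'})$ to the restriction of $F$. If $\Omega\subset\R$ has finite measure and $1_\Omega$ denotes multiplication by $1_\Omega(\re\zeta)$, then each of $1_\Omega\Po$ and $\Po1_\Omega$ has norm at most $\eps$ on a subspace of codimension $\lesssim|\Omega|\eps^{-2}$.
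\end{lemma}

\begin{proof}
An element of $L^2(\partial\St_{y'})$ is a pair of functions on $\R$. Let $\Po$ act on their sum and on their difference by the Fourier multipliers $\cosh(y\xi)/\cosh(y'\xi)$ and $\sinh(y\xi)/\sinh(y'\xi)$. These are bounded by $1$, and $F(\cdot+iv)$ has Fourier transform $e^{-v\xi}\hat F(\xi)$, which gives the first claim. They also belong to $L^2(\R)$, so the squared Hilbert--Schmidt norms of $1_\Omega\Po$ and $\Po1_\Omega$ are $\lesssim|\Omega|$. This gives the second claim.
\end{proof}

By a \emph{field} we mean a measurable function $Q:\La\to\R$ which is bounded below. It defines the operator
\[
R_Q:H^2(\St)\to L^2(\La),\qquad R_QF=e^{-Q}F_{|\La}.
\]
The map $\tau(\zeta)=\tanh(\zeta/2)$ sends $\St$ conformally onto $\D$, and $Uf=(\tau'/2\pi)^{1/2}f\circ\tau$ is unitary from $H^2$ onto $H^2(\St)$. Parametrize $\T\setminus\{\pm1\}$ by $z=\tau(\zeta/\la)$, $\zeta\in\La$. Then $g(z)=e^{\zeta/\la}$ and $\varphi_\la(z)=\tau(\zeta)$, so that
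\[
\frac1{2\pi}\int_\T|w|^2|f\circ\varphi_\la|^2\,|dz|=\int_\La\frac{|w(z)|^2}{|\varphi_\la'(z)|}\,|Uf(\zeta)|^2\,|d\zeta| .
\]
Hence
\begin{equation}\label{transfer}
a_n(M_wC_{\varphi_\la})=a_n(R_{Q_w}),\qquad Q_w(\zeta):=\tfrac12\log|\varphi'_\la(z)|-\log|w(z)|,
\end{equation}
for every non-zero $w\in H^2$ such that $Q_w$ is bounded below. (In that case $w\cdot(f\circ\varphi_\la)$ lies in $H^1$ and has boundary values in $L^2$, so it lies in $H^2$.)

\medskip

The Blaschke factor of $\St$ at $\omega$ is $B_\omega(\zeta)=\sinh\frac{\zeta-\omega}2\big/\cosh\frac{\zeta-\bar\omega}2$. It satisfies
\begin{equation}\label{factor}
|B_\omega(\zeta)|^{-2}=1+\frac{\cos(\im\zeta)\cos(\im\omega)}{|\sinh\frac{\zeta-\omega}2|^2},\qquad |B_\omega'(\omega)|=\frac1{2\cos(\im\omega)} .
\end{equation}
For $\omega=t+i(b-h)$, a direct computation gives
\begin{equation}\label{pair}
-\log|B_\omega B_{\bar\omega}|(x\pm ib)=(G_h+G_{2b-h})(x-t),\qquad
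G_h(u):=\frac12\log\frac{\cosh u+\cos h}{\cosh u-\cos h}.
\end{equation}
The Green kernel of our problem is thus the even positive function
\[
k=G_0+G_{2b}.
\]
We have $G_h(u)=\sum\frac2je^{-j|u|}\cos jh$, the sum being over odd $j\ge1$. Therefore, for $0\le h\le\pi$ and $-1<s<1$,
\begin{equation}\label{laplaceG}
\int_\R G_h(u)e^{-su}\,du=\sum_{j\ \rm odd}\frac{4\cos jh}{j^2-s^2}=\frac{\pi\sin\big((\frac\pi2-h)s\big)}{s\cos\frac{\pi s}2}.
\end{equation}
In particular $\int G_h=\pi(\frac\pi2-h)$, and $\int k=c_\la$, where
\[
c_\la:=\pi^2(1-\la).
\]

\subsection{A general two-sided estimate}

Suppose that for each $L\ge L_0$ we are given an interval $J=[-r_-,r_+]$, with $r_\pm\ge1$, and a bounded measurable function $\rho\ge0$ vanishing outside $J$. We suppress the dependence on $L$. Let $\Delta(x)$ be the distance from $x$ to $\{-r_-,0,r_+\}$. A function of $(L,x)$ is called \emph{negligible} if it is bounded and tends to $0$ as $\Delta(x)\to\infty$, both uniformly in $L$. Since $\Delta$ is $1$-Lipschitz, convolution with a fixed integrable function preserves this property.

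\begin{definition}\label{equil}
The family $\rho$ is an equilibrium family for the field $Q$ if, uniformly in $L$:
\begin{enumerate}
\item[i)] $k*\rho(x)+Q(x\pm ib)-L$ is the sum of a negligible function and a non-negative function vanishing on $J$;
\item[ii)] $\rho\approx\tilde\rho$ on $J$, for some concave function $\tilde\rho\ge0$;
\item[iii)] $\rho(x)\to\infty$ and $\sup_{|u|\le1}|\rho(x+u)/\rho(x)-1|\to0$ as $\Delta(x)\to\infty$ with $x\in J$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{general}
Let $\rho$ be an equilibrium family for $Q$. For every $\delta>0$ there is a constant $C$ such that, for all $L\ge L_0$:
\begin{enumerate}
\item[i)] $a_n(R_Q)\le(1+\delta)e^{-L}$ if $n\ge2\int\rho+C$;
\item[ii)] $a_n(R_Q)\ge(1-\delta)e^{-L}$ if $1\le n\le2\int\rho-C$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. It involves a parameter $M\ge1$, to be chosen in terms of $\delta$. Implied constants may depend on $M$, but never on $L$.

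\subsection{The Blaschke product}

Replace $\rho$ by $\max(\rho,2M/b)$ on $J$, and then add $c1_{[0,1]}$, with $0\le c<1$, so that $N=\int\rho$ is an integer. By Definition~\ref{equil}~iii), the change is bounded and confined to a set where $\Delta$ is bounded. So we still have an equilibrium family, and $\int\rho$ has changed by $O(1)$.

Let $d\mu=\rho\,dx$. Divide $J$ into consecutive intervals $I_1,\dots,I_N$ with $\mu(I_j)=1$, and set
\[
\ell_j=|I_j|\le\frac b{2M}<1,\qquad x_j=\int_{I_j}t\,d\mu(t),\qquad \zeta_j=x_j+i(b-M\ell_j).
\]
Let $Z$ consist of the $2N$ points $\zeta_j,\bar\zeta_j$, and write $\ell_\omega=\ell_j$ for $\omega\in\{\zeta_j,\bar\zeta_j\}$. Our Blaschke product is $B=\prod_{\omega\in Z}B_\omega$.

We first describe the spacing of these points. Let $I'\subset I\subset J$ be intervals. By concavity, $\mu(I)\approx|I|\sup_I\tilde\rho$, and the value of $\tilde\rho$ at the midpoint of $I'$ is at least $\frac{|I'|}{2|I|}\sup_I\tilde\rho$. Hence $\rho\lesssim1/\ell_j$ on $I_j$, and
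\[
(|I'|/|I|)^2\lesssim\mu(I')/\mu(I)\lesssim|I'|/|I| .
\]
If $d_{ij}$ is the length of the convex hull of $I_i\cup I_j$, this gives, for all $i,j$,
\begin{equation}\label{spacing}
\Big(\frac{\ell_j}{d_{ij}}\Big)^2\lesssim\frac1{1+|i-j|}\lesssim\frac{\ell_i}{d_{ij}} .
\end{equation}
In particular adjacent intervals have comparable lengths, and so $\dist(I_i,I_j)\approx d_{ij}$ for $|i-j|\ge2$. Since $\rho\lesssim1/\ell_j$ on $I_j$, the point $x_j$ is at distance $\gtrsim\ell_j$ from both ends of $I_j$. Thus $|x_i-x_j|\approx d_{ij}$ for $i\ne j$. Moreover, for $l\ge1$,
\begin{equation}\label{sums}
\sum_{j\ne i}\frac{\ell_i\ell_j}{d_{ij}^2}\le2,\qquad\sum_{j:\,|j-i|\ge l}\frac{\ell_j^2}{d_{ij}^2}\lesssim l^{-1/4}.
\end{equation}
Indeed, $\sum_{j\ge i+l}\ell_jd_{ij}^{-s}\le\int_{d_{i,i+l-1}}^\infty u^{-s}du$, and similarly on the left of $i$. The first bound is the case $s=2$, $l=1$. For the second, \eqref{spacing} gives $\ell_j/d_{ij}\lesssim(\ell_i/d_{ij})^{1/2}$. We then take $s=3/2$ and use $\ell_i/d_{i,i+l-1}\lesssim l^{-1/2}$.

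\begin{lemma}\label{discrete}
The function $E(x)=-\log|B(x\pm ib)|-k*\rho(x)$ is bounded in modulus by the sum of $2e^{-2\pi M}$ and a negligible function.
\end{lemma}

\begin{proof}
By \eqref{pair}, $E=\sum_j(E_j^{\rm r}+E_j^{\rm s})$, with regular and singular parts
\begin{align*}
E_j^{\rm r}(x)&=G_{2b-M\ell_j}(x-x_j)-\int_{I_j}G_{2b}(x-t)\,d\mu(t),\\
E_j^{\rm s}(x)&=G_{M\ell_j}(x-x_j)-\int_{I_j}G_0(x-t)\,d\mu(t).
\end{align*}

\emph{The regular part.} For $3b/2\le h\le2b$, the function $G_h(u)$ is smooth in $(u,h)$, and its derivatives are $O(e^{-|u|})$. Put $\psi=-\partial_hG_h|_{h=2b}$, so that $\int\psi=\pi$. Since $x_j$ is the barycenter of $\mu$ on $I_j$, Taylor's formula gives
\[
E_j^{\rm r}(x)=M\int_{I_j}\psi(x-t)\,dt+O\Big(\int_{I_j}\ell_je^{-|x-t|}\,dt\Big).
\]
The step function $\sum\ell_j1_{I_j}$ is negligible by Definition~\ref{equil}~iii), and $\psi*1_J-\pi1_J$ is negligible as well. Hence $\sum_jE_j^{\rm r}-\pi M1_J$ is negligible.

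\emph{The singular part.} For $|h|\le b/2$, the function $G_h(u)$ is even in $h$, its second derivatives in $(u,h)$ are $O(u^{-2})$, and $G_h(u)+\log|u+ih|$ is smooth. The first-order terms in Taylor's formula now vanish, so
\begin{equation}\label{far}
|E_j^{\rm s}(x)|\lesssim\ell_j^2/\dist(x,I_j)^2 .
\end{equation}
When $\dist(x,I_j)\le1$, we also have
\begin{equation}\label{near}
E_j^{\rm s}(x)=-\log\Big|\frac{x-x_j}{\ell_j}+iM\Big|+\int_{I_j}\log\frac{|x-t|}{\ell_j}\,\rho(t)\,dt+O(\ell_j).
\end{equation}
This is $O(1)$ if $\dist(x,I_j)\le\ell_j$, because $\rho\lesssim1/\ell_j$ on $I_j$. Thus each $E_j^{\rm s}$ is $O(1)$ on $\R$. Applying \eqref{far} and \eqref{sums}, with $I_i$ the interval nearest to $x$, we see that $\sum_j|E_j^{\rm s}|$ is uniformly bounded. If $x\notin J$ and $\Delta(x)\ge1$, then \eqref{far} shows that this sum is $O(1/\Delta(x))$.

Now let $x\in I_i$, with $\Delta(x)\to\infty$, and put $v=(x-x_i)/\ell_i\in[-1,1]$. For each fixed integer $l$, Definition~\ref{equil}~iii) gives, uniformly in $L$,
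\[
\ell_i\to0,\qquad \sup_{I_{i+l}}|\ell_i\rho-1|\to0,\qquad \ell_{i+l}/\ell_i\to1,\qquad(x_{i+l}-x_i)/\ell_i\to l .
\]
By \eqref{near},
\[
E^{\rm s}_{i+l}(x)=-\log|v-l+iM|+\int_{l-1/2}^{l+1/2}\log|v-t|\,dt+o(1).
\]
The main terms are $O(l^{-2})$ for large $|l|$, and the tails of $\sum_jE_j^{\rm s}$ are uniformly small by \eqref{sums}. So we may sum over $l\in\mathbb Z$. The sine product and Stirling's formula give, as $n\to\infty$,
\begin{align*}
\sum_{|l|\le n}\log|v-l+iM|&=\log|\sin\pi(v+iM)|-\log\pi+2\log n!+o(1),\\
\int_{-n-1/2}^{n+1/2}\log|v-t|\,dt&=2\log n!-\log2\pi+o(1).
\end{align*}
Therefore
\[
\sum_jE_j^{\rm s}(x)=-\log|2\sin\pi(v+iM)|+o(1)=-\pi M-\log|1-e^{2\pi iv-2\pi M}|+o(1).
\]
The term $-\pi M$ cancels the regular part, and the last logarithm has modulus at most $2e^{-2\pi M}$.
\end{proof}

\subsection{The test functions}

Let $\mathcal E$ be the $2N$-dimensional space of functions
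\[
f(\zeta)=\sum_{\omega\in Z}\frac{c_\omega}{\sinh\frac{\zeta-\omega}2},\qquad\text{and put}\quad\Sigma(f)=\sum_{\omega\in Z}\frac{|c_\omega|^2}{\ell_\omega}.
\]
Note that $Bf\in H^2(\St)$, with norm $\|f\|_{\partial\St}$.

\begin{lemma}\label{domination}
For $f\in\mathcal E$, we have $\|f\|_\La^2\lesssim\Sigma(f)\lesssim\|f\|^2_{\La_J}$.
\end{lemma}

\begin{proof}
Consider a disc of radius $r$ centered on $\La$. If it contains $\zeta_j$ or $\bar\zeta_j$, then $\ell_j\le r$, and all the corresponding $I_j$ lie in one interval of length $4r$. So $\sum\ell_\omega\delta_\omega$ is a Carleson measure, with bounded constant, in each of the half-planes $\im\zeta<b$ and $\im\zeta>-b$. Split $F\in H^2(\St_b)$ into its negative and positive frequencies, and apply Carleson's embedding theorem \cite[Ch.~II]{Gar} to each part. This yields
\begin{equation}\label{carleson}
\sum_{\omega\in Z}\ell_\omega|F(\omega)|^2\lesssim\|F\|_\La^2 .
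\end{equation}

For $u\in L^2(\La)$, let $F(\omega)=\int_\La u(\zeta)\,|d\zeta|/\sinh\frac{\zeta-\omega}2$. For $0<v<2\pi$, the Fourier transform of $1/\sinh\frac{x\pm iv}2$ has modulus $2\pi e^{\pm(\pi-v)\xi}/\cosh\pi\xi\le4\pi$. Thus $F\in H^2(\St_b)$ and $\|F\|_\La\lesssim\|u\|_\La$. By \eqref{carleson},
\[
\Big|\int_\La fu\,|d\zeta|\Big|=\Big|\sum c_\omega F(\omega)\Big|\lesssim\Sigma(f)^{1/2}\|u\|_\La,
\]
which proves the first inequality.

For the second, let $\tilde B(\zeta)=\prod_{\omega\in Z}B_{\omega/\la}(\zeta/\la)$ be the Blaschke product of $\St_b$ with zero set $Z$. We have $\cos(\im\omega/\la)\approx\ell_\omega$, and $|\sinh(\zeta/2)|\ge|\zeta|/\pi$ for $|\im\zeta|\le\pi$. By \eqref{factor},
\[
-\log|B_{\omega'/\la}(\omega/\la)|\lesssim\ell_\omega\ell_{\omega'}/|\omega-\omega'|^2\qquad(\omega'\ne\omega).
\]
The sum of the right side over $\omega'\ne\omega$ is bounded, by \eqref{sums} and $|\omega-\bar\omega|\ge b$. Using \eqref{factor} again, we get $|\tilde B'(\omega)|\gtrsim1/\ell_\omega$.

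Let $0<\eps<1$, and let $O$ be the outer function on $\St_b$ with modulus $1$ on $\La_J$ and $\eps$ on the rest of $\La$. Each $\omega\in Z$ lies at distance $M\ell_\omega\le b/2$ from a segment of length $\ell_\omega$ in $\La_J$. The harmonic measure of $\La_J$ at $\omega$ is therefore at least a uniform constant $c>0$, and $|O(\omega)|\ge\eps^{1-c}$. Apply \eqref{carleson} to $F=O\tilde Bf$, for which $F(\omega)=2c_\omega O(\omega)\tilde B'(\omega)$. We obtain
\[
\eps^{2-2c}\,\Sigma(f)\lesssim\|f\|_{\La_J}^2+\eps^2\|f\|_\La^2\lesssim\|f\|_{\La_J}^2+\eps^2\Sigma(f),
\]
with constants independent of $\eps$. For a small fixed $\eps$, the last term is absorbed by the left side.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Choose $M$ with $2e^{-2\pi M}\le\delta/2$, and let $\Theta=e^{L-Q}|B|$ on $\La$. By Lemma~\ref{discrete} and Definition~\ref{equil}~i), there is a constant $C_0$ with
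\begin{equation}\label{rough}
\Theta\le C_0\ \text{ on }\La,\qquad\Theta\ge1/C_0\ \text{ on }\La_J .
\end{equation}
Furthermore, for all sufficiently large $K\ge1$, independent of $L$, the set $\Omega=\{x:\Delta(x)\le K\}$ satisfies $|\Omega|\le6K$ and
\begin{equation}\label{fine}
\Theta\le e^\delta\ \text{ on }\La\setminus\La_\Omega,\qquad\Theta\ge e^{-\delta}\ \text{ on }\La_{J\setminus\Omega}.
\end{equation}

\emph{Upper bound.} Use Lemma~\ref{poisson} with $y=b$ and $y'=\pi/2$. For $F$ in a subspace of $H^2(\St)$ of bounded codimension,
\[
e^L\|R_Q(BF)\|=\|\Theta F\|_\La\le e^\delta\|\Po F\|+C_0\|1_\Omega\Po F\|\le(e^\delta+\delta)\|BF\|_{\partial\St} .
\]
Since $BH^2(\St)$ has codimension $2N$, \eqref{minmax} gives $a_n(R_Q)\le(e^\delta+\delta)e^{-L}$ for $n\ge2N+C$.

\emph{Lower bound.} Let $f\in\mathcal E$. By Lemma~\ref{domination} and \eqref{rough},
\begin{equation}\label{control}
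\|f\|_\La^2+\Sigma(f)\lesssim\|\Theta f\|_\La^2 ,
\end{equation}
with a constant independent of $K$. The function $\tilde f(\zeta)=f(\zeta+i\pi)$ belongs to $H^2(\St_{\pi-b})$. Because $f(\zeta+2\pi i)=-f(\zeta)$, its boundary values are the values of $f$ on $\La$, up to a sign and an exchange of the two lines. In the same sense, its values on $\partial\St$ are those of $f$ on $\partial\St$. Lemma~\ref{poisson}, now with $y=\pi/2$ and $y'=\pi-b$, gives
\begin{equation}\label{three}
\|Bf\|_{\partial\St}=\|\Po\tilde f\|\le\|f\|_{\La_{J\setminus\Omega}}+\|f\|_{\La\setminus\La_{J\cup\Omega}}+\|\Po1_\Omega\tilde f\| .
\end{equation}
The first term is at most $e^\delta\|\Theta f\|_\La$, by \eqref{fine}. If $x\notin J\cup\Omega$, then $\dist(x,J)\ge K$, and the Cauchy--Schwarz inequality gives
\[
|f(x\pm ib)|^2\lesssim\Sigma(f)\sum_j\ell_je^{-|x-x_j|}\lesssim\Sigma(f)\,e^{-\dist(x,J)} .
\]
By \eqref{control}, we can thus fix $K$ so large that the second term in \eqref{three} is at most $\delta\|\Theta f\|_\La$. By Lemma~\ref{poisson} and \eqref{control}, the third term obeys the same bound on a subspace of $\mathcal E$ of bounded codimension. On that subspace,
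\[
\|Bf\|_{\partial\St}\le(e^\delta+2\delta)\|\Theta f\|_\La=(e^\delta+2\delta)e^L\|R_Q(Bf)\| .
\]
By \eqref{minmax}, $a_n(R_Q)\ge(e^\delta+2\delta)^{-1}e^{-L}$ for $n\le2N-C$. Since $\delta$ is arbitrary, the theorem follows.\qed

\section{Equilibrium densities for convex fields}\label{Sequil}

\subsection{The problem on a half-line}

We first find a density on $(0,\infty)$ whose potential is constant there. For $0<v<1$, let
\[
t(v)=\frac\la2\log\frac\la v+\frac{1-\la}2\log\frac{1-\la}{1-v},\qquad\text{so that}\quad t'(v)=\frac{v-\la}{2v(1-v)} .
\]
Each $t>0$ has two preimages $v_1<\la<v_2$. Define
\[
m(t)=\frac{(1-\la)\sqrt{v_1}}{\la-v_1}+\frac{(1-\la)\sqrt{v_2}}{v_2-\la}\quad(t>0),\qquad m(t)=0\quad(t\le0).
\]
Thus $m(t)\,dt$ is the image of $\frac{1-\la}2\frac{dv}{\sqrt v\,(1-v)}$ under $v\mapsto t(v)$. The two terms in $m(t)$ decrease, to $0$ and to $1$ respectively. We have $|v_j-\la|\approx\sqrt t$ for $t\le1$, whereas $v_1\approx e^{-2t/\la}$ and $1-v_2\approx e^{-2t/(1-\la)}$ for $t\ge1$. With
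\[
\eta:=\min\Big(\frac1\la,\frac2{1-\la}\Big)>1,
\]
it follows that
\begin{equation}\label{mbounds}
0\le m(t)-1\lesssim(1+t^{-1/2})e^{-\eta t}\quad(t>0),\qquad m(t)\approx t^{-1/2}\quad(0<t\le1).
\end{equation}
Put $\theta=\frac\la2\log\la+\frac{1-\la}2\log(1-\la)$. Euler's beta integral gives, for $s>0$,
\begin{equation}\label{P}
\int_0^\infty e^{-st}m(t)\,dt=\frac1{sP(s)},\qquad
P(s):=\frac{e^{\theta s}\,\Gamma(\frac{1+s}2)}{\Gamma(\frac{1+\la s}2)\,\Gamma(1+\frac{(1-\la)s}2)} .
\end{equation}
Since $P(0)=1$ and $\frac{\Gamma'}\Gamma(1)-\frac{\Gamma'}\Gamma(\frac12)=2\log2$, we get
\begin{equation}\label{gamma}
\gamma:=\int_0^\infty(m(t)-1)\,dt=-P'(0)=(1-\la)\log2-\theta .
\end{equation}

\begin{lemma}\label{WH}
There is a non-decreasing function $\Phi:\R\to[0,1]$, vanishing on $(-\infty,0]$, such that for almost every $t$,
\[
k*m(t)=c_\la\big(1-\Phi(-t)\big),\qquad\Phi*m(t)=\max(t,0).
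\]
\end{lemma}

\begin{proof}
As $m$ decreases to $1$, we have $1/P(s)=1+\int_0^\infty(1-e^{-st})|m'(t)|\,dt$. This is a Bernstein function, so its reciprocal $P$ is completely monotone \cite[Ch.~3]{SSV}. By Bernstein's theorem, $P(s)=\int e^{-su}d\nu(u)$ for $s\ge0$, with a probability measure $\nu$ on $[0,\infty)$. The Laplace transform of a positive measure is singular at its abscissa of convergence \cite[Ch.~II, \S5]{Wid}, and $P$ is analytic for $\re s>-1$. So the representation holds for all $s>-1$.

Set $\Phi(t)=\nu([0,t))$. Its Laplace transform is $P(s)/s$, which gives the second identity. For $0<s<1$, formula \eqref{laplaceG} and the reflection formula for $\Gamma$ give
\[
\int_\R k(u)e^{-su}\,du=\frac{2\pi\cos\frac{\pi\la s}2\,\sin\frac{\pi(1-\la)s}2}{s\cos\frac{\pi s}2}=c_\la P(s)P(-s).
\]
Hence both sides of the first identity have the two-sided Laplace transform $c_\la P(-s)/s$ on $(0,1)$, and they coincide.
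\end{proof}

\subsection{The asymptotic formula}

\begin{definition}
A function $q:\R\to[0,\infty)$ is admissible if it is convex and of class $C^2$, vanishes near $-\infty$ but not identically, and satisfies $\limsup_{x\to+\infty}q''(x)/q'(x)<\eta$. For such $q$ we set
\[
q^\sharp(x)=\frac{1-\la}2\int_0^1q'\Big(x+\frac\la2\log v+\frac{1-\la}2\log\frac{1-v}4\Big)\frac{dv}{\sqrt v\,(1-v)} .
\]
\end{definition}

By \eqref{gamma}, this can also be written $q^\sharp(x)=(q'*m)(x-\gamma)$.

\begin{theorem}\label{convex}
Let $q_+,q_-$ be admissible. Let $Q$ be a field such that $Q(\zeta)-q_+(\re\zeta)-q_-(-\re\zeta)$ is bounded on $\La$ and tends to $0$ at infinity. Define
\[
\mathcal N(L)=\frac2{\pi^2(1-\la)}\sum_\pm\int_0^\infty\max\big(L-q_\pm^\sharp(x),0\big)\,dx,
\]
and let $L_n$ solve $\mathcal N(L_n)=n$. Then $a_n(R_Q)\sim e^{-L_n}$. In particular, if $Q_w$ is of this form, then $a_n(M_wC_{\varphi_\la})\sim e^{-L_n}$.
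\end{theorem}

\begin{proof}
\emph{Step 1: one end of the strip.} Let $q$ be admissible. Then $q''\lesssim1+q'$, and there is $0<\kappa<\eta$ such that
\begin{equation}\label{growth}
1+q'(y)\lesssim(1+q'(x))\,e^{\kappa(y-x)}\qquad(y\ge x).
\end{equation}
Let $V=q'*m$. This function vanishes near $-\infty$, and $V'=q''*m$. From \eqref{mbounds} and Lemma~\ref{WH} we obtain
\begin{equation}\label{V}
q'\le V'\lesssim1+q',\qquad V'*\Phi=q .
\end{equation}
For large $L$, define $r$ by $V(r)=L$, and put
\[
\sigma(x)=\int_{-\infty}^rV'(y)\,m(y-x)\,dy .
\]
This function is non-negative and vanishes for $x\ge r$. Since $k$ is even, Lemma~\ref{WH} and \eqref{V} give
\begin{equation}\label{potential}
c_\la^{-1}\,k*\sigma(x)=L-\int_{-\infty}^rV'(y)\Phi(x-y)\,dy\ge L-q(x),
\end{equation}
with equality for $x\le r$.

For $x\le r$ we can write
\begin{equation}\label{sigma}
\sigma(x)=L-V(x)+\int_x^rV'(y)\big(m(y-x)-1\big)\,dy .
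\end{equation}
By \eqref{mbounds}, \eqref{growth} and \eqref{V}, the last integral is non-negative and $O(1+q'(x))$. Moreover, $V'$ vanishes near $-\infty$ and $\int_\R V'(y)e^{-\eta y}dy<\infty$. Consequently, uniformly in $L$,
\begin{gather}
\sigma(x)=L+O(e^{\eta x})\qquad(x\le0),\label{left}\\
\int_0^r\sigma=\int_0^r(L-V)+\gamma L+O(1)=\int_0^\infty\max(L-q^\sharp,0)+O(1).\label{mass}
\end{gather}

Next we claim that, for large $L$,
\begin{equation}\label{concave}
\sigma(x)\approx\tilde\sigma(x):=q(r)-q(x)+q'(r)\min(1,\sqrt{r-x})\qquad(0\le x\le r).
\end{equation}
On $[r-1,r]$ we have $V'\approx q'\approx q'(r)$. So for $x\ge r-1$ both sides are comparable to $q'(r)\sqrt{r-x}$, by \eqref{mbounds}. For $0\le x\le r-1$, formula \eqref{sigma} gives
\[
q(r)-q(x)\le\sigma(x)\lesssim\int_x^r(1+q')\lesssim q(r)-q(x).
\]
The last step uses that the mean of $q'$ on $[x,r]$ is at least its mean on $[0,r]$, which is bounded below. Since $q'(r)\lesssim q(r)-q(r-1)$, the claim follows.

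Finally, suppose that $x$ and $r-x$ are both large. Then $q'(x)\gtrsim1$, and \eqref{sigma} gives
\begin{equation}\label{flat}
\sigma(x)\ge(r-x)\,q'(x),\qquad\sigma(x+u)-\sigma(x)=O(q'(x))\quad(|u|\le1).
\end{equation}

\emph{Step 2: both ends.} Let $r_\pm,\sigma_\pm,\tilde\sigma_\pm$ correspond to $q_\pm$. Set $J=[-r_-,r_+]$ and
\[
c_\la\rho(x)=\sigma_+(x)\quad(x\ge0),\qquad c_\la\rho(x)=\sigma_-(-x)\quad(x<0).
\]
We check Definition~\ref{equil}. By \eqref{left}, on all of $\R$,
\[
c_\la\rho(x)=\sigma_+(x)+\sigma_-(-x)-L+O(e^{-\eta|x|}).
\]
As $\Delta(x)\le|x|$, both this error and $Q(x\pm ib)-q_+(x)-q_-(-x)$ are negligible. Convolving with $k$ and using \eqref{potential}, we obtain i). The functions $\tilde\sigma_\pm$ are concave and non-increasing on $[0,r_\pm]$, and $\tilde\sigma_\pm(0)\approx L$ by \eqref{left} and \eqref{concave}. Hence the function equal to $L\tilde\sigma_\pm(|x|)/\tilde\sigma_\pm(0)$ for $\pm x\ge0$ is concave on $J$ and comparable to $\rho$. This is ii). Condition iii) follows from \eqref{flat}.

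\emph{Step 3: conclusion.} By \eqref{mass}, $2\int\rho=\mathcal N(L)+O(1)$. For large $L$, we have $\mathcal N'(L)=2(r_++r_-+2\gamma)/c_\la$, which tends to infinity. So for fixed $\delta>0$, both $\mathcal N(L_n+\delta)-n$ and $n-\mathcal N(L_n-\delta)$ tend to $+\infty$. Theorem~\ref{general}, applied with $L=L_n\pm\delta$, gives for large $n$
\[
(1-\delta)e^{-L_n-\delta}\le a_n(R_Q)\le(1+\delta)e^{-L_n+\delta}.\qedhere
\]
\end{proof}

\section{Weighted lens map composition operators}\label{Slens}

It remains to compute $L_n$ for the fields that occur in the examples.

\begin{proposition}\label{explicit}
Let $Q$ be a locally bounded field such that
\[
Q(\zeta)=A_\pm e^{\kappa|x|}+p|x|+c_\pm+o(1)\qquad\text{as }x=\re\zeta\to\pm\infty,
\]
where $0<\kappa<\eta$. Put $c=(c_++c_-)/2$.
\begin{enumerate}
\item[i)] If $A_+,A_->0$, then $a_n(R_Q)\sim e^{-c}(DX_n)^{-p/(2\kappa)}e^{-X_n}$, where $D$ and $X_n>0$ are defined by
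\begin{equation}\label{DX}
\begin{gathered}
D=\frac{2^{(1-\la)\kappa}\,\Gamma(\frac{1+\kappa}2)}{\sqrt{A_+A_-}\ \Gamma(\frac{1+\la\kappa}2)\,\Gamma(1+\frac{(1-\la)\kappa}2)},\\
X_n\big(\log(DX_n)-1\big)=\frac{\pi^2\kappa(1-\la)}4\,n .
\end{gathered}
\end{equation}
\item[ii)] If $A_+=A_-=0$ and $p>0$, then $a_n(R_Q)\sim e^{-c}\exp\big(-\pi\sqrt{(1-\la)pn/2}\,\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, $A_\pm e^{\kappa x}+px+c_\pm$ is convex and positive, with positive derivative, on some half-line $[x_0,\infty)$. Extend it to the left to an admissible function $q_\pm$. Then Theorem~\ref{convex} applies. The function $q_\pm'(x)-\kappa A_\pm e^{\kappa x}-p$ is bounded and vanishes for $x\ge x_0$. Write
\[
q_\pm'*m(x)=q_\pm(x)+\int_0^\infty q_\pm'(x-t)(m(t)-1)\,dt .
\]
Then \eqref{mbounds}--\eqref{gamma} give, for $x\ge0$,
\[
q_\pm^\sharp(x)=\frac{e^{\kappa x}}{D_\pm}+px+c_\pm+O(e^{-\eta x}),\qquad D_\pm=\frac{e^{\gamma\kappa}P(\kappa)}{A_\pm},
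\]
the first term being absent in case ii).

In case i), we have $D=\sqrt{D_+D_-}$. Let $y_\pm=\kappa^{-1}\log(D_\pm L)$, and let $y=\kappa^{-1}\log(DL)$ be their mean. We have $q_\pm^\sharp(y_\pm)=L+O(\log L)$, and $(q_\pm^\sharp)'\gtrsim L$ on $[y_\pm-1,\infty)$ by \eqref{V}. So $q^\sharp_\pm$ takes the value $L$ within $O(\log L/L)$ of $y_\pm$, and
\[
\int_0^\infty\max(L-q_\pm^\sharp,0)=Ly_\pm-\frac L\kappa-\frac p2y_\pm^2-c_\pm y_\pm+O(1).
\]
Let $\Psi(X)=X(\log(DX)-1)$, so that $\Psi'(L)=\kappa y$ and $\Psi''(X)=1/X$. Since $y_\pm-y$ is constant, adding the two formulas gives
\[
\frac{c_\la\kappa}4\,\mathcal N(L)=\Psi(L)-\Psi'(L)\Big(\frac{py}2+c\Big)+O(1)=\Psi\Big(L-\frac{py}2-c\Big)+O(1).
\]
For $L=L_n$, the left side equals $\Psi(X_n)$. As $\Psi'\to\infty$, it follows that $L_n-\frac p{2\kappa}\log(DL_n)-c=X_n+o(1)$. In particular $L_n\sim X_n$, and so $L_n=X_n+\frac p{2\kappa}\log(DX_n)+c+o(1)$.

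In case ii), we get
\[
\frac{c_\la}2\,\mathcal N(L)=\sum_\pm\frac{(L-c_\pm)^2}{2p}+O(1)=\frac{(L-c)^2}p+O(1).
\]
Hence $L_n=c+\sqrt{c_\la pn/2}+o(1)$.
\end{proof}

\begin{theorem}\label{family}
Let $\chi$ be analytic on $\D$, continuous on $\overline\D$, and without zeros on $\T$. For $\alpha\in\R$, put $K=4^\alpha\sqrt{|\chi(1)\chi(-1)|/\la}$.
\begin{enumerate}
\item[i)] Let $s_\pm>0$, $0<\beta<\min(1,\frac{2\la}{1-\la})$, and
\[
w(z)=\chi(z)(1-z^2)^\alpha\exp\big(-s_+g(z)^\beta-s_-g(-z)^\beta\big).
\]
Define $D$ and $X_n$ by \eqref{DX}, with $\kappa=\beta/\la$ and $A_\pm=s_\pm\cos(\pi\beta/2)$. Then
\[
a_n(M_wC_{\varphi_\la})\sim K\,(DX_n)^{-\frac{1-\la+2\alpha}{4\beta}}\,e^{-X_n}.
\]
\item[ii)] Let $w(z)=\chi(z)(1-z^2)^\alpha$, with $\alpha>-(1-\la)/2$. Then
\[
a_n(M_wC_{\varphi_\la})\sim K\exp\Big(-\frac\pi2\sqrt{\frac{(1-\la)(1-\la+2\alpha)}\la\,n}\,\Big).
\]
In particular, $a_n(C_{\varphi_\la})\sim\la^{-1/2}\exp\big(-\frac{\pi(1-\la)}{2\sqrt\la}\sqrt n\big)$.
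\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $w\in H^2$, and $Q_w$ is continuous on $\La$. Let $\zeta\in\La$, $x=\re\zeta$ and $z=\tau(\zeta/\la)$. Then $\re g(\pm z)^\beta=\cos(\pi\beta/2)\,e^{\pm\beta x/\la}$. As $|x|\to\infty$,
\[
|1-z^2|\sim4e^{-|x|/\la},\qquad|\varphi_\la'(z)|=\la\Big|\frac{\cosh(\zeta/2\la)}{\cosh(\zeta/2)}\Big|^2\sim\la\,e^{(1-\la)|x|/\la}.
\]
Thus $Q_w$ satisfies the hypothesis of Proposition~\ref{explicit}, with $p=\frac{1-\la+2\alpha}{2\la}$ and $e^{-c_\pm}=4^\alpha|\chi(\pm1)|/\sqrt\la$. We conclude by \eqref{transfer}.
\end{proof}

We now obtain the announced sharpening of \cite[Thm.~4.1]{LLQR}.

\begin{theorem}\label{main}
Let $0<\la<1$ and $T=M_wC_{\varphi_\la}$, with $w$ given by \eqref{weight}. Put
\[
D=\frac{2^{\la(1-\la)}\,\Gamma(\frac{1+\la}2)}{\cos\frac{\pi\la^2}2\ \Gamma(\frac{1+\la^2}2)\,\Gamma(1+\frac{\la(1-\la)}2)},
\]
and let $X_n$ be the positive solution of $X_n(\log(DX_n)-1)=\frac{\pi^2}4\la(1-\la)\,n$. Then
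\[
a_n(T)\sim\frac1{\sqrt\la}\,(DX_n)^{-\frac{1-\la}{4\la^2}}\,e^{-X_n}.
\]
In particular,
\[
\lim_{n\to\infty}\frac{\log n}n\,\log a_n(T)=-\frac{\pi^2\la(1-\la)}4 .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{family}~i) with $\chi=1$, $\alpha=0$, $s_\pm=1$ and $\beta=\la^2$. This value of $\beta$ is allowed for every $\la$. The limit follows from $X_n\sim\frac{\pi^2}4\la(1-\la)\,n/\log n$.
\end{proof}

The weight \eqref{weight} was chosen in \cite{LLQR} as a model for the operators
\[
R_{w,\la}:H^2(\St)\to H^2(\la\St),\qquad F\mapsto(wF)_{|\la\St},\qquad w(\zeta)=\exp(-s_+e^\zeta-s_-e^{-\zeta}),
\]
with $s_\pm>0$, which come from the massive representations attached to a Borchers triple. These can now be treated directly. Proposition~\ref{explicit}~i) applies with $\kappa=1$, $A_\pm=s_\pm\cos(\pi\la/2)$ and $p=c_\pm=0$. Simplifying $D$ by the reflection formula, we find $a_n(R_{w,\la})\sim e^{-X_n}$, where
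\[
X_n\Big(\log\frac{2^{2-\la}X_n}{\pi(1-\la)\sqrt{s_+s_-}}-1\Big)=\frac{\pi^2(1-\la)}4\,n .
\]

\medskip

\noindent{\bf Remark.} Theorem~\ref{family}~i) covers all $0<\beta<1$ when $\la\ge1/3$, and all $0<\beta\le\la$ for every $\la$. We make no claim for $2\la/(1-\la)\le\beta<1$, where our proof of the uniform estimate \eqref{left} does not apply. The limiting operator $R_{w,0}$ of \cite{LLQR} is not covered either, because our construction places the zeros of $B$ strictly between the two lines of $\La$.

\end{document}
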